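\documentclass[11pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cF}{\mathcal{F}}

\title{The critical bias of spanning games on random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $(1:b)$ Maker--Breaker connectivity, perfect matching, Hamilton cycle and $k$-connectivity games on $G(n,p)$. For every bias $b=b(n)\ge2$ we show that the winner changes at
$$\frac{np}{b}=\log n-\frac12\log\Big(1+\frac{\log n}{b}\Big)+O(1).$$
In particular, the critical bias is exactly $\lfloor c\rfloor+1$ when $p=c\log n/n$ with $c\geq2$, and it is $n/(\log n+O(1))$ on the complete graph.
\end{abstract}

\section{Introduction}

\paragraph{Biased games.}
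In the $(1:b)$ game on a graph $G$, two players take turns claiming free edges of $G$. Maker takes one edge per turn and Breaker takes $b$. Maker wins the game $\cF$ if his graph contains a member of the family $\cF$. We call $\cF$ a \emph{spanning game} if it consists of the spanning trees, the perfect matchings (for even $n$), the Hamilton cycles, or the $k$-connected spanning subgraphs for a fixed $k$. The \emph{critical bias} is the least $b$ for which Breaker wins.

Chv\'atal and Erd\H os \cite{CE} showed that on $K_n$ Breaker can isolate a vertex with bias $(1+o(1))n/\log n$. Gebauer and Szab\'o \cite{GS} matched this for the connectivity game, winning for Maker with bias $n/\log n-O(n\log\log n/\log^2n)$. Krivelevich \cite{Kr} proved the asymptotic result for the Hamilton cycle game. There Brustle et al.\ \cite{B+} improved Maker's bound to $n/\log n-O(n/\log^{3/2}n)$.

\paragraph{Random boards.}
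Stojakovi\'c and Szab\'o \cite{SS} initiated the study of the critical bias $b^p_\cF$ on $G(n,p)$. For $p\ge C\log n/n$ they proved $b^p_\cF=\Theta(np/\log n)$ in the connectivity and perfect matching games. They conjectured the same for Hamilton cycles.

The case $b=1$ is now well understood. After the sharp threshold of Hefetz, Krivelevich, Stojakovi\'c and Szab\'o \cite{HKSS}, hitting time results were obtained by Ben-Shimon, Ferber, Hefetz and Krivelevich \cite{BFHK}.

For larger bias the closest earlier work is by Ferber, Glebov, Krivelevich and Naor \cite{FGKN}, who settled the conjecture. They proved $b^p_\cF=(1+o(1))np/\log n$ when $np/\log n\to\infty$. For $p=c\log n/n$ with $c>1600$ they placed the critical bias between $c/10$ and about $c$, and left its value undetermined.

We locate the transition for every $b\ge 2$, up to a bounded error in $np/b$. Put
$$\Lambda(n,b)=\log n-\frac12\log\Big(1+\frac{\log n}{b}\Big).$$

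\begin{theorem}\label{main}
For every $k\ge1$ there is a constant $C$ such that the following holds for all integers $b=b(n)\ge2$ and all $p=p(n)\in[0,1]$, in the $(1:b)$ game on $G(n,p)$, whoever starts.
\begin{itemize}
\item[(i)] If $np\le b(\Lambda(n,b)-C)$, then a.s.\ Breaker can claim all edges at some vertex.
\item[(ii)] If $np\ge b(\Lambda(n,b)+C)$, then a.s.\ Maker can build a spanning graph which is $k$-connected and Hamiltonian.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
For every spanning game $\cF$ and every $p\ge2\log n/n$, a.s.
$$b^p_\cF=\left\lfloor\frac{np}{\log n-\frac12\log\big(1+\frac{\log^2n}{np}\big)+O(1)}\right\rfloor+1 .$$
In particular,
\begin{itemize}
\item[(i)] if $p=c\log n/n$ for a constant $c\ge2$, then a.s.\ $b^p_\cF=\lfloor c\rfloor+1$;
\item[(ii)] the critical bias on $K_n$ is $n/(\log n+O(1))$.
\end{itemize}
\end{corollary}

Together with \cite{BFHK}, Theorem~\ref{main} gives $b^p_\cF=\lfloor c\rfloor+1$ also for $1<c<2$. For fixed $b\ge2$ the threshold is $np=b\log n-\frac b2\log\log n+O(1)$ in every spanning game. This differs from $b=1$, where the second term is positive and depends on the game.

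Part (ii) of the corollary can be compared with random play, which gives Maker a random graph with about $n^2/2b$ edges. That graph stops being connected at $b=n/(\log n+O(1))$, in agreement with optimal play. It stops being Hamiltonian already at $b=n/(\log n+\log\log n+O(1))$. So for Hamilton cycles the prediction of random play is wrong in the second term.

Breaker's strategy refines the clique-and-box strategy of \cite{CE}. Maker ranks the vertices by a version of the danger function of \cite{GS} and builds an expander from random edges, as in \cite{Kr,FGKN}. The main new difficulty is that an edge of Breaker harms both its ends. When few vertices are in danger, Maker charges each such edge to one end only. When many are, he must help two of them with a single edge. He uses secret coin tosses to make sure that a suitable edge is still free. Secret randomness was used in Maker--Breaker games, in other ways, in \cite{BL,FKN}.

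Section~\ref{s:crit} contains winning criteria and the properties of the board that we need. The two strategies are given in Section~\ref{s:games}, apart from one lemma for large bias, which is proved in Section~\ref{s:large}. Section~\ref{s:open} lists some open questions.

\paragraph{Notation.}
Logarithms are natural unless a base is shown, and $x_+=\max\{x,0\}$. We write $d(v)$ for the degree of $v$ in $G=G(n,p)$. Its current degrees in the graphs of Maker's, Breaker's and free edges are $d_M(v)$, $d_B(v)$ and $d_F(v)$. The external neighbourhood of $X$ is $N(X)$. Both players may claim fewer edges than allowed, which does not change the winner. Let
$$\lambda=\log\log n,\qquad \gamma=\sqrt{1+(\log n)/b},\qquad q=\frac b{b-1}.$$
Then $\Lambda=\log(n/\gamma)$ and
$$1/b\le\log q\le(\log4)/b,\qquad (b-1)\log q\le1-1/(2b).$$
The bias is \emph{small} if $b\le\log n/(100\lambda)$ and \emph{large} otherwise. We put $\mu=n/\log^3n$ for small bias and $\mu=n/\log n$ for large bias. By passing to subsequences, we assume that each such case distinction is independent of $n$.

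\section{Criteria}\label{s:crit}

\subsection{Winning criteria}

We use three known results.

\begin{theorem}[Beck \cite{Be}]\label{beck}
If $\sum_{A\in\mathcal A}2^{-|A|/b}<1/2$, then a player who claims one element per turn can claim an element of every $A\in\mathcal A$ against an opponent who claims $b$ per turn, whoever starts.
\end{theorem}

In the \emph{box game} there are $k$ disjoint boxes. Breaker moves first and claims $b$ elements per turn, and Maker destroys one box per turn. Breaker wins if he fills a box that has not been destroyed.

\begin{theorem}[Chv\'atal and Erd\H os \cite{CE}]\label{ce}
Breaker wins the box game if every box has size at most $(b-1)\sum_{i=1}^{k-1}1/i$.
\end{theorem}

An $n$-vertex graph is a \emph{$\kappa$-expander} if $|N(X)|\ge\kappa|X|$ whenever $|X|<n/2\kappa$, and any two disjoint sets of size at least $n/2\kappa$ are joined by an edge.

\begin{theorem}[Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov \cite{D+}]\label{ham}
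For every sufficiently large $\kappa$, every $\kappa$-expander on at least three vertices is Hamiltonian.
\end{theorem}

For constant $b$ we need a sharper form of Theorem~\ref{ce}.

\begin{lemma}\label{box}
Breaker wins the box game with $k\ge6q^s$ boxes of size at most $s$.
\end{lemma}

\begin{proof}
Pad the boxes to size $s$, and let $s_0=\lfloor(b-1)\log b\rfloor$. If $s<s_0$, then $(b-1)\log k\ge(b-1)(1+s/b)\ge s$, and Theorem~\ref{ce} applies.

Otherwise Breaker makes $s-s_0$ sweeps, each taking one element from every surviving box. A sweep of $k'$ boxes lasts at most $k'/b+1$ rounds. So the number $k''$ of survivors satisfies $k''+b\ge(k'+b)/q$. Since $q^{s_0}\ge\frac12b^{1-1/b}\ge b/3$, at least $6q^{s_0}-b\ge b$ boxes survive, each with $s_0$ free elements. Theorem~\ref{ce} applies to $b$ of them.
\end{proof}

The next lemma is the counterpart for Maker. Given finitely many items with integer heights $h(v)$, put $S_j=\sum_v(h(v)-j)_+$.

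\begin{lemma}\label{greedy}
Let $a\ge2$ be an integer and $I$ an interval of integers. Suppose that $S_j\le Z(1-1/a)^j$ for all $j\in I$. Let the heights be raised so that each $S_j$ with $j\in I$ grows by at most $a$. Suppose the maximum height $H$ now satisfies $H-a\ge\inf I$. Lower an item of height $H$ by at least $a$, or delete it; other items may also be lowered or deleted. Then again $S_j\le Z(1-1/a)^j$ for all $j\in I$.
\end{lemma}

\begin{proof}
For $j\le H-a$, the second step lowers $S_j$ by at least $a$. For $j\ge H-a$, all heights are at most $j+a$, and hence $S_{j+1}\le(1-1/a)S_j$.
\end{proof}

\subsection{The board}

From now on
\begin{equation}\label{xi}
np=b(\Lambda+\xi),\qquad\text{with $\xi$ bounded.}
\end{equation}
Thus $np=(1+o(1))b\log n$ and $ne^{-np/b}=\gamma e^{-\xi}$. Let $Y_i$ be the number of vertices of degree at most $i$.

\begin{lemma}\label{deg}
\begin{itemize}
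\item[(a)] There is an absolute constant $C^*$ such that a.s.\ $Y_i\le C^*e^{-\xi}q^i$ for all $i$.
\item[(b)] There is an integer $s=s(n)$ such that a.s.\ $Y_s\ge e^{-\xi}q^s/50$. Moreover $q^s\ge n^{1/4}$, and $q^s=o(\mu)$ if the bias is small.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $b>\log^2n$. By Chernoff's bound, a.s.\ all degrees lie within $3b$ of $np$. For $i\ge np-3b$ we have $q^i\ge ne^{\xi-3}/\gamma$, which gives (a). For (b) take $s=\lfloor np\rfloor+3b$. Then $Y_s=n$ and $q^s\le ne^{\xi+3+o(1)}$.

Now let $b\le\log^2n$. Let $X$ be binomial with parameters $n-1$ and $(p-p/b)/(1-p/b)$. Its mean is $np(1-1/b)+o(1)$, and its variance lies between $np/3$ and $np$. We have
\begin{equation}\label{tilt}
n\Pr[d(v)=i]=n(1-p/b)^{n-1}q^i\Pr[X=i]=(1+o(1))\gamma e^{-\xi}q^i\Pr[X=i].
\end{equation}
For $u\ne v$, condition on whether $uv$ is an edge. This shows that the events $d(u)\le i$ and $d(v)\le i$ have covariance $p(1-p)\Pr[\mathrm{Bin}(n-2,p)=i]^2$. Hence
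\begin{equation}\label{var}
\mathrm{Var}\,Y_i\le\E Y_i+2p(\E Y_i)^2 .
\end{equation}

(a) Chernoff's bound gives $\gamma\Pr[X\le np/4]=o(1)$. By (\ref{tilt}) and Markov's inequality, a.s.\ the sum of $q^{-d(v)}$ over the vertices of degree at most $np/4$ is at most $e^{-\xi}$. This settles $i\le np/4$.

Next, $\max_l\Pr[X=l]=O(1/\sqrt{b\log n})$, and therefore
$$\sum_{l\le i}q^{l-i}\Pr[X=l]\le\min\big\{1,\;b\max_l\Pr[X=l]\big\}=O(1/\gamma).$$
So $\E Y_i\le y_i:=C'e^{-\xi}q^i$ for an absolute constant $C'$. If $i>np/4$, then $y_i\ge n^{1/5}$, and (\ref{var}) gives $\Pr[Y_i>2y_i]\le2n^{-1/5}$. Only $O(\log^3n)$ values of $i$ have $y_i<n$, so a union bound finishes the proof.

(b) With probability at least $4/5$, the variable $X$ lies within $3\sqrt{b\log n}$ of its mean. This range is covered by at most $8\gamma$ blocks of $b$ consecutive integers. One of them has probability at least $1/(10\gamma)$, and we let $s$ be its largest element. Since $q^b\le4$, (\ref{tilt}) gives $\E Y_s\ge(1+o(1))e^{-\xi}q^s/40$. Also $s=np(1-1/b)+O(b\gamma)$, so
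$$\tfrac14\log n\le s\log q\le\log n-\frac{\log n}{2b}+O(\gamma).$$
For small bias the right-hand side is at most $\log n-30\lambda$. Concentration of $Y_s$ follows from (\ref{var}).
\end{proof}

\begin{lemma}\label{sparse}
Let $\Gamma$ be a random graph on $n$ vertices with $\Pr[F\subseteq\Gamma]\le(\theta/n)^{e(F)}$ for every graph $F$. Let $r\ge2$ be an integer and let $xn\to\infty$. Suppose that
$$f(x):=\frac ex\Big(\frac{ex\theta}{2r}\Big)^r\le\frac12.$$
Then a.s.\ every nonempty set $U$ with $|U|\le xn$ spans fewer than $r|U|$ edges of $\Gamma$.
\end{lemma}

\begin{proof}
Some $u$-set fails with probability at most $f(u/n)^u\le2^{-u}u/(xn)$. Sum over $u$.
\end{proof}

We record two properties of $G$ which hold a.s.
\begin{itemize}
\item[(G1)] For a constant $L\ge1$ and $r_0=\lceil e^2L\rceil$, every set $U$ with $|U|\le L\mu$ spans at most $r_0b|U|$ edges.
\item[(G2)] For large bias, every set $U$ with $|U|\ge\mu$ spans at least $|U|^2p/4$ edges.
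\end{itemize}
Property (G1) is Lemma~\ref{sparse} with $\theta=2b\log n$ and $r=r_0b$. In (G2), a given $u$-set fails with probability $e^{-\Omega(ub)}$. There are at most $(e\log n)^u$ such sets, and $b/\lambda\to\infty$.

\section{Games}\label{s:games}

\subsection{Isolation game}

\begin{theorem}\label{breaker}
There is an absolute constant $C$ such that, if (\ref{xi}) holds with $\xi\le-C$, then a.s.\ Breaker can claim all edges at some vertex, even as the second player.
\end{theorem}

\begin{proof}
Breaker maintains a set $A$ of vertices untouched by Maker, and an integer $s$ such that each vertex of $A$ has at most $s$ free edges. The \emph{value} of the position is $|A|q^{-s}$. By Lemma~\ref{deg}(b), after Maker's first move he can start with $|A|=k_0:=\lceil e^{-\xi}q^s/100\rceil$.

In two phases he reaches a position with no free edge inside $A$, losing only an absolute constant factor in value. From then on each move of Maker touches at most one vertex of $A$. If $C$ is large, the value is at least $6$, and Breaker wins by Lemma~\ref{box}.

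\emph{Phase 1.} The aim is to reach $|A|\le L\mu$, where $L=2^{16}$. For small bias this holds from the start, so let the bias be large. As long as $k_i>L\mu$, define
$$\delta_i=(\mu/k_i)^{1/4},\qquad t_i=\lfloor\delta_ib\rfloor,\qquad k_{i+1}=\lceil k_i(1-t_i/b-\delta_i^2)\rceil .$$
Here $\log^{-1/4}n\le\delta_i<1/16$, so $\delta_ib\to\infty$ and $k_i/2\le k_{i+1}\le k_i(1-\delta_i/2)$. Thus there are $O(\log n)$ indices, and $\delta_i^2\le8(\delta_{i+1}-\delta_i)$. Telescoping gives $\sum_i\delta_i^2\le1$.

Before the game, Breaker gives each edge of $G$ at most one colour, independently, using colour $i$ with probability $\delta_i^2$. A set of $w\ge\delta_i^2k_i/2$ vertices has $w\geq\mu$, and it spans in expectation at least $(1/4-o(1))wb$ edges of colour $i$. As for (G2), a.s.\ for every $i$ every such set spans at least $wb/8$ edges of colour $i$.

Step $i$ starts with $|A|=k_i$. Breaker has used only earlier colours, so all edges of colour $i$ inside $A$ are free. Among them he chooses a maximal subgraph $F$ of maximum degree at most $t_i$. Let $W$ be the set of vertices of $A$ with degree less than $t_i$ in $F$. Every edge of colour $i$ inside $W$ lies in $F$, so there are at most $t_i|W|/2\le b|W|/32$ of them. Hence $|W|<\delta_i^2k_i/2$.

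Breaker now claims the edges of $F$, skipping any that Maker takes first. Meanwhile Maker touches at most $k_it_i/b+2$ vertices. So at least $k_{i+1}$ vertices of $A\setminus W$ are untouched, and each has lost $t_i$ free edges. Breaker keeps $k_{i+1}$ of them and lowers $s$ by $t_i$. The value is multiplied by at least
$$(1-t_i/b-\delta_i^2)\,e^{t_i/b}\ge e^{-5\delta_i^2}.$$
The whole phase therefore costs a factor of at most $e^5$.

\emph{Phase 2.} Now $|A|\le L\mu$ and $|A|\to\infty$. By (G1) and averaging, $A$ has a subset of size $a=\lfloor|A|/10r_0\rfloor$ which spans at most $ab/10$ edges. Breaker claims the free ones among them within $a/10+1$ rounds. At least $a/2$ vertices of the subset remain untouched, and they form the new set $A$.
\end{proof}

\subsection{Expander game}\label{ss:exp}

\begin{theorem}\label{maker}
For every integer $\kappa\ge2$ there is a constant $C$ such that, if (\ref{xi}) holds with $\xi=C$, then a.s.\ Maker can build a spanning $\kappa$-expander, even as the second player.
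\end{theorem}

For every graph $G$ fix a deterministic strategy of Breaker, a winning one if he has one. We give Maker a randomised strategy which defeats it a.s., the probability being over $G$ and Maker's choices together. Then a.s.\ Breaker has no winning strategy on $G$, and so Maker has one.

\paragraph{Parameters.}
Let $K=8(\kappa+1)$ and $m=500K^2\mu$. Take $r=r_0b$ from (G1), so that sets $U$ with $|U|\le5m$ span at most $r|U|$ edges. Put
\begin{gather*}
\beta=10r,\qquad R=\lceil(b\log n)/10\rceil,\\
C_0=21r_0+(10r_0+1)K+1,\qquad J=-\lceil\log_qm\rceil-C_0b.
\end{gather*}
Then $q^{-J}=O(\mu)$ and $J\le-0.7\,b\log n$. Here and below, implied constants may depend on $\kappa$ but not on $\xi$, which is chosen last. By Lemma~\ref{deg}(a), for large $\xi$ we may assume that, for all $i$ and $j$,
\begin{equation}\label{init}
Y_{-J}\le\mu,\qquad Y_i\le q^i,\qquad \sum_v(-d(v)-j)_+\le C^*e^{-\xi}bq^{-j}\le4^{-C_0}bq^{-j}.
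\end{equation}
The last sum equals $\sum_{i<-j}Y_i$.

\paragraph{Moves.}
Each vertex has a number $c(v)$ of \emph{credits}, initially zero. It is \emph{young} if $c(v)<K$, \emph{old} if $K\le c(v)<2K$, and \emph{active} in both cases. Maker has two kinds of moves.
\begin{itemize}
\item He may \emph{serve} an active vertex $v$. If $d_F(v)\ge b$, he claims a uniformly random free edge at $v$, and each active end of it gets a credit. Otherwise he passes, and $v$ gets a credit.
\item He may make a \emph{pair move} in a set $Q$ of young vertices, provided some $v\in Q$ has at least $b$ free edges into $Q$. He claims one of these edges uniformly at random, and both its ends get a credit.
\end{itemize}
In both cases we say that $v$ is \emph{selected}. A round is a turn of Breaker followed by a turn of Maker. Stage~1 lasts while there are active vertices, so it has at most $2Kn$ rounds. We regard an edge of Breaker as two \emph{pushes}, one on each end.

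The \emph{height} of an active vertex is
$$h(v)=d_B(v)-d(v)-\beta c(v)-R\cdot\mathbf 1[v\text{ is old}].$$
Since $d_M(v)\le c(v)$ for active $v$, we have
\begin{equation}\label{free}
d_F(v)\ge-h(v)-(\beta+1)c(v)-R\cdot\mathbf 1[v\text{ is old}].
\end{equation}

\paragraph{The strategy in Stage 1.}
The rounds are grouped into \emph{periods}. In each period Maker maintains an ordered set $D$ of vertices, initially empty. He updates it at the start of the period and after every edge of Breaker.

In an update he first adds all active vertices of height at least $J+b$ that are not yet in $D$; these are called \emph{seeds}. Then, as long as some vertex outside $D$ has more than $2r$ neighbours in $D$ in the graph $G$, he adds it. The new vertices are placed after those already in $D$. Among themselves they are ordered so as to minimise the maximum number of earlier neighbours.

The \emph{corrected height} $g(v)$ is $h(v)$ minus the number of edges $uv$ that Breaker claimed in the current period when $u$ and $v$ were already in $D$, with $u$ before $v$. Thus an edge claimed inside $D$ is charged only to its earlier end.

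If at Maker's turn some active vertex has $g(v)\ge J+4b$, the round is an \emph{alarm round}. Maker then serves an active vertex of maximum corrected height. Otherwise the round is \emph{calm}, and it is the last round of its period. In a calm round with small bias, Maker serves an active vertex of maximum height. The rule for large bias is given in Section~\ref{s:large}; it also prescribes one of the two moves above.

\medskip
Define the \emph{load}
$$\Psi=\sum_{v\text{ active}}\min\Big\{\frac{(h(v)-J)_+}{b},\ 4\big(2K-c(v)\big)\Big\}.$$
A push raises $\Psi$ by at most $1/b$, and Maker never raises it. In an alarm round the served vertex has $h\ge g\ge J+4b$, so Maker lowers $\Psi$ by at least $4$.

\begin{lemma}\label{load}
A.s.\ $\Psi\le m$ at the start of every round of Stage 1.
\end{lemma}

\begin{proof}[Proof for small bias]
Let $q_2=2b/(2b-1)$ and $Z=\sum_vq_2^{-d(v)}$. Then $\E Z=n(1-p/2b)^{n-1}=O(\sqrt{n\gamma})$, so a.s.\ $Z\le\sqrt n\log n$.

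Form $S_j$ from the heights of the active vertices. We claim that $S_j\le2bZq_2^{-j}$ for all $j\le J$ at the start of every round. Initially this holds because $x_+\le2bq_2^x$. In each round Breaker raises $S_j$ by at most $2b$. In an alarm round Maker lowers every $S_j$ with $j\le J$ by at least $4b$. In a calm round Lemma~\ref{greedy} applies with $a=2b$. This proves the claim.

We have $\log q-2\log q_2=\log\big(1+\frac1{4b(b-1)}\big)\ge\frac1{4b^2}$. Since the bias is small,
$$q_2^{-J}\le q^{-J/2}e^{J/8b^2}=O(\sqrt m\,\log^{-8}n).$$
Hence $\Psi\le S_J/b=O(\sqrt{nm}\,\log^{-7}n)=o(m)$.
\end{proof}

Large bias is treated in Section~\ref{s:large}. The next two lemmas assume (G1), (\ref{init}) and the conclusion of Lemma~\ref{load}.

\begin{lemma}\label{height}
Throughout Stage 1 we have $g\ge h-4r$. At every turn of Maker, every young vertex has at least $b$ free edges.
\end{lemma}

\begin{proof}
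An alarm round lowers the load by at least $2$ in total, so a period has at most $m/2+1$ rounds. For each seed, its load at the start of the period plus $1/b$ times its number of pushes in the period is at least $1$. Hence there are at most $a=\lfloor2m+2\rfloor$ seeds.

Suppose that at some moment $D$ contains exactly $a$ non-seeds. Then $|D|\le2a\le5m$, and $D$ spans more than $2ra\ge r|D|$ edges, contrary to (G1). So always $|D|\le5m$, and by (G1) the graph $G[D]$ is $2r$-degenerate. Thus a vertex of $D$ has at most $2r$ earlier neighbours from its own update. It has at most $2r$ neighbours from previous updates, or it would have been added then. This gives $g\ge h-4r$. In particular, all heights in a calm round are below $J+8r$.

Now form $S_j$ from the corrected heights of the active vertices. We claim that, at the start of every round,
\begin{equation}\label{inv}
S_j\le8rm\,q^{J+8r-j}\qquad\text{for all }j\ge J+b.
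\end{equation}
The right-hand side is at least $4^{-C_0}bq^{-j}$, so (\ref{inv}) holds initially by (\ref{init}). At the start of a later period, all heights are below $J+8r$, and at most $\Psi\le m$ of them are at least $J+b$. So (\ref{inv}) holds then too.

For $j\ge J+b$, an edge of Breaker raises $S_j$ by at most $1$. Indeed, if both ends are active with corrected height at least $j$, then both lie in $D$, and only one is charged. Hence Lemma~\ref{greedy} with $a=b$ carries (\ref{inv}) through every alarm round.

Taking $j=8r-C_0b$ in (\ref{inv}) gives $S_j\le8r$. So $g\le16r-C_0b$ at the start of every round, and $h\le21r-C_0b$ at Maker's turn. By (\ref{free}), a young vertex then has at least $C_0b-21r-(\beta+1)K\ge b$ free edges.
\end{proof}

Call a round in which Maker serves $v$ \emph{wide} if $d_F(v)\ge R$, and \emph{narrow} otherwise.

\begin{lemma}\label{narrow}
There are at most $n^{1-\Omega(1)}$ narrow rounds.
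\end{lemma}

\begin{proof}
Let $\varepsilon=b/\beta\le1/10$ and $\Phi=\sum_{v\text{ active}}e^{h(v)/\beta}$. In each round let $W$ be the largest term of $\Phi$ at Maker's turn. Breaker's pushes in that round raise $\Phi$ by at most $2bW/\beta\le W/5$.

In an alarm round the served vertex is within $4r$ of the maximum height. So Maker lowers $\Phi$ by at least $e^{-0.4}(1-e^{-1})W>2W/5$. In a calm round $W\le e^{(J+8r)/\beta}=O(n^{-0.7\varepsilon})$.

By (\ref{init}), the $i$-th smallest degree is at least $\log_qi\ge0.7\,b\log i$. So initially $\Phi=O(n^{1-0.7\varepsilon})$. As there are $O(n)$ rounds, the sum of $W$ over all alarm rounds is $O(n^{1-0.7\varepsilon})$.

In a narrow round, (\ref{free}) shows that the served vertex has height at least $-2R-O(b)\ge-0.3\,b\log n$. Hence $W\ge n^{-0.3\varepsilon}$, and the round is an alarm round. So there are $O(n^{1-0.4\varepsilon})$ narrow rounds.
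\end{proof}

Let $M$ be Maker's graph after Stage 1, and let $M'\subseteq M$ consist of the edges claimed in wide rounds.

\begin{lemma}\label{spread}
There is a constant $0<\delta\le1/4$ such that a.s.\ the following holds. Every set $U$ with $|U|\le n/\log^3n$ spans at most $2|U|$ edges of $M$, and every set $U$ with $|U|\le\delta n$ spans at most $2|U|$ edges of $M'$.
\end{lemma}

\begin{proof}
Fix $G$. Let $\pi_t(e)$ be the probability that Maker claims $e$ in round $t$, conditional on everything before his random choice. It is at most $1/b$, and it vanishes unless an end of $e$ is selected. Each vertex is selected at most $2K$ times, so $\sum_t\pi_t(e)\le\rho:=4K/b$.

Put $a_t(e)=\rho-\sum_{t'\le t}\pi_{t'}(e)\geq0$. For a fixed graph $F$, let $\Xi_t$ be the product of $a_t(e)$ over the edges of $F$ that Maker does not own after round $t$. He claims at most one edge per round. So, with $e$ and $e'$ ranging over the edges of $F$ that he does not own after round $t-1$, the conditional expectation of $\Xi_t$ is at most
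$$\prod_ea_t(e)+\sum_e\pi_t(e)\prod_{e'\ne e}a_t(e')\le\prod_e\big(a_t(e)+\pi_t(e)\big)=\Xi_{t-1}.$$
The final value of this nonnegative supermartingale is $1$ if $F\subseteq M$. Hence $\Pr[F\subseteq M\mid G]\le\rho^{e(F)}$, and averaging over $G$ gives $\Pr[F\subseteq M]\le(p\rho)^{e(F)}$.

Counting only wide rounds gives the same bound for $M'$, with $\rho=4K/R$. Now apply Lemma~\ref{sparse} with $r=2$, taking $\theta=5K\log n$ for $M$ and $\theta=50K$ for $M'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maker}]
By Lemma~\ref{height}, Maker never passes at a young vertex, so $M$ has minimum degree at least $K$. Pair moves give credits only to young vertices. So by Lemma~\ref{narrow}, all but $n^{1-\Omega(1)}$ vertices have degree at least $K$ in $M'$.

Let $\eta=\delta/(\kappa+1)$. Suppose that $|X|\le\eta n$ and $|N(X)|<\kappa|X|$ in $M$, and put $U=X\cup N(X)$. Then $|U|\le\delta n$ and $2|U|<K|X|/4$. If $|U|\le n/\log^3n$, then $U$ spans at least $K|X|/2$ edges of $M$. Otherwise at least half the vertices of $X$ have degree at least $K$ in $M'$, and $U$ spans at least $K|X|/4$ edges of $M'$. Both cases contradict Lemma~\ref{spread}.

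In Stage 2, Maker claims an edge between every two disjoint sets of size $\lceil\eta n\rceil$. By Chernoff's bound, a.s.\ every such pair is joined by at least $\eta^2n^2p/2$ edges of $G$. Only $O(bn)=o(n^2p)$ edges were claimed in Stage 1, so at least $\eta^2n^2p/3$ of them are free. Since $4^n2^{-\eta^2n^2p/3b}\to0$, Maker succeeds by Theorem~\ref{beck}.

As $\eta<1/2\kappa$, this gives the second property of a $\kappa$-expander. It also shows that every $X$ with $\eta n<|X|<n/2\kappa$ has
$$|N(X)|\ge n-|X|-\lceil\eta n\rceil\ge n/2>\kappa|X|.\qedhere$$
\end{proof}

\subsection{Spanning games}

\begin{proof}[Proof of Theorem~\ref{main}]
Increasing $p$ or decreasing $b$ can only help Maker.

For (i), raise $p$ until $np=b(\Lambda-C)$. If this would require $p>1$, take $p=1$ and lower $b$ to the least value with $b(\Lambda(n,b)-C)\ge n$. In both cases (\ref{xi}) holds with $-C-1\le\xi\le-C$, and Theorem~\ref{breaker} applies.

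For (ii), lower $p$ until $np=b(\Lambda+C)$. Apply Theorem~\ref{maker} with $\kappa\ge k$ large enough for Theorem~\ref{ham}. A $\kappa$-expander is $\kappa$-connected. Indeed, after fewer than $\kappa$ vertices are deleted, each component has at least $n/2\kappa$ vertices, so there is only one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $f=np/\log n\ge2$. For a large constant $C'$, put
$$b_-=\Big\lfloor\frac{np}{\Lambda(n,f)+C'}\Big\rfloor,\qquad b_+=\Big\lfloor\frac{np}{\Lambda(n,f)-C'}\Big\rfloor+1.$$
For large $n$ we have $b_-\ge2$ and $f/2\le b_\pm\le2f$. Hence $|\Lambda(n,b_\pm)-\Lambda(n,f)|\le1$. By Theorem~\ref{main}, a.s.\ Maker wins with bias $b_-$ and Breaker wins with bias $b_+$. This proves the formula. In case (i) the fraction tends to $c$ from above, and (ii) is the case $p=1$.
\end{proof}

\section{Large bias}\label{s:large}

It remains to define the calm rounds for large bias and to prove Lemma~\ref{load} in that case. Here $\mu=n/\log n$ and $b/\lambda\to\infty$.

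To keep pace with Breaker, Maker must now help two endangered vertices with one edge. If he chose them greedily, Breaker could claim the edges between them in advance. Instead Maker issues \emph{tickets} to the vertices, partly at random. We show that the tickets protect the vertices as well as greedy play would, and that Breaker cannot make a large set of ticket holders dense.

\subsection{Tickets}

Each vertex has a hidden sequence of independent dice. A die shows \emph{own} with probability $1/2b$, \emph{shared} with probability $1/2b$, and is blank otherwise. Let $T(v)$ be the number of tickets that $v$ has received so far. The \emph{virtual height} of any vertex, active or not, is
$$\tilde h(v)=\min\{d_B(v)-d(v),\,J\}-4bT(v).$$

Pushes are processed one at a time. A push on $v$ is \emph{low} if $d_B(v)-d(v)<J$ just before it. The low pushes on $v$ form an initial segment of the pushes on $v$, and each raises $\tilde h(v)$ by $1$. After a low push on $v$, let $\tilde H$ be the maximum virtual height. Maker looks at the next die of $v$.
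\begin{itemize}
\item If it shows \emph{own}, then $v$ gets a ticket.
\item If it shows \emph{shared} and $\tilde h(v)\ge\tilde H-b$, then $v$ gets a ticket.
\item If it shows \emph{shared} and $\tilde h(v)<\tilde H-b$, then a vertex of virtual height $\tilde H$ gets a ticket.
\end{itemize}

The \emph{debt} of a young vertex is $z(v)=(T(v)-2c(v))_+$, and all other vertices have debt zero. In a calm round Maker uses the first applicable rule.
\begin{enumerate}
\item He serves a vertex of debt at least $2$.
\item He makes a pair move in $Q=\{v:z(v)=1\}$.
\item He serves any active vertex. Such a round is called \emph{idle}.
\end{enumerate}

We use Freedman's inequality \cite{Fr}. A martingale with increments at most $a$ in absolute value and total conditional variance at most $\sigma^2$ ever moves by $t$ from its start with probability at most $2\exp(-t^2/(2\sigma^2+2at))$.

Stage 1 has at most $4Kbn$ pushes, and a die is non-blank with probability $1/b$. Consider a quantity that is changed by $O(1)$ by a non-blank die and is unchanged by a blank one. The sum of these changes minus their conditional expectations is a martingale with total conditional variance $O(n)$. So
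\begin{equation}\label{mart}
\text{with probability $1-e^{-\Omega(n^{1/3})}$ this martingale stays within $n^{2/3}$ of zero.}
\end{equation}

\begin{lemma}\label{virtual}
If $\xi$ is large enough, then a.s.\ at every moment of Stage 1 at most $\mu$ vertices have virtual height at least $J':=J-8Kb$.
\end{lemma}

\begin{proof}
Consider the convex function
$$\phi(x)=\begin{cases}(1+x)_+,&x\le0,\\ e^x,&0\le x\le2,\\ e^2(x-1),&x\ge2,\end{cases}$$
and let $\phi'$ be its left derivative. We have
\begin{align}
\phi(x)-\phi(x-4)&\ge\phi'(x)&&\text{for }x\ge0,\label{p1}\\
\phi(x)-\phi(x-4)&\ge2\phi'(x-1)&&\text{for }x\ge1,\label{p2}\\
\phi(x-1)&\le\phi(x)/e&&\text{for }x\le2.\label{p3}
\end{align}
Inequality (\ref{p3}) is checked directly, as are (\ref{p1}) and (\ref{p2}) for $x\le3$, where $\phi(x-4)=0$. For $x\ge3$, the left-hand side of (\ref{p1}) and (\ref{p2}) is at least $2e^2$, while $\phi'\le e^2$.

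Let $\ell=\lceil2\lambda\rceil$. For each level $j=J'-ib$ with $0\le i\le\ell$, put
$$\Phi_j=\sum_v\phi\big((\tilde h(v)-j)/b\big).$$
Let $\Phi_j^0$ be its initial value and $\Phi_j^*$ its maximum over all moments of Stage 1. Call a low push \emph{$j$-safe} if $\tilde H\ge j+b$ just after it.

Consider a $j$-safe push on $v$. With the values just after the push, put $x=(\tilde h(v)-j)/b$ and $y=(\tilde H-j)/b\ge1$. The push raises $\Phi_j$ by at most $\phi'(x)/b$. If $x\ge y-1$, then $v$ gets a ticket with probability $1/b$, and we use (\ref{p1}). If $x<y-1$, then a highest vertex gets a ticket with probability $1/2b$, and we use (\ref{p2}). In both cases the die lowers $\Phi_j$ by at least $\phi'(x)/b$ in expectation.

By (\ref{mart}), a.s.\ for all these levels $j$, any run of consecutive $j$-safe low pushes raises $\Phi_j$ by at most $3n^{2/3}$. Just after a low push that is not $j$-safe, all virtual heights are below $j+b$. At that moment $\Phi_j\le en$, and $\Phi_j\le\Phi_{j-b}/e$ by (\ref{p3}). Therefore
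$$\Phi_j^*\le\max\{\Phi_j^0,\ \Phi^*_{j-b}/e\}+3n^{2/3}$$
at every level but the lowest. At the lowest level the same holds with $en$ in place of $\Phi^*_{j-b}/e$. Iterating gives
$$\Phi^*_{J'}\le\max\Big\{\max_{0\le i\le\ell}e^{-i}\Phi^0_{J'-ib},\ e^{1-\ell}n\Big\}+5n^{2/3}.$$

Since $\phi(x)\le e^2(x+1)_+$, (\ref{init}) gives $\Phi_j^0=O(e^{-\xi}q^{-j})$. Also $q^{-J'}=O(\mu)$, and $q^{ib}\le e^{i+i/(b-1)}=O(e^i)$ for $i\le\ell$. Hence $\Phi^*_{J'}=O(e^{-\xi}\mu)+o(\mu)$, which is at most $\mu$ for large $\xi$. As $\phi(0)=1$, the lemma follows.
\end{proof}

\begin{lemma}\label{thin}
A.s.\ there is a set $V_0$ of at most $\mu$ vertices such that the following holds at every turn of Maker in Stage 1. If $U$ is disjoint from $V_0$, and every $v\in U$ has $T(v)<2K$ and $d_B(v)-d(v)<J$, then $U$ spans at most $12Kb|U|$ edges of Breaker.
\end{lemma}

\begin{proof}
Let $\tau_v$ be the position of the $2K$-th \emph{own} in the sequence of $v$. Then $\E\tau_v=4Kb$.

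Fix a vertex $v$ and an integer $j\le b\log n$. For $1\le x\le j$ define an indicator $I_x$ as follows. Suppose that Breaker's $x$-th edge at $v$ is $vu$, and that it is his $y$-th edge at $u$. Put $I_x=1$ if fewer than $2K$ of the dice of $u$ in positions $y,\dots,y+j-x-1$ show \emph{own}. Put $I_x=0$ otherwise, and also if Stage 1 has no such edge.

When $vu$ is claimed, none of these dice has been looked at. Moreover, $I_1,\dots,I_{x-1}$ concern the dice of vertices other than $u$. So, given the play so far and $I_1,\dots,I_{x-1}$, the probability that $I_x=1$ is at most $\Pr[\tau_v>j-x]$. These bounds sum to at most $\E\tau_v$. Hence $\E\exp(\sum_xI_x)\le e^{(e-1)4Kb}$, and
$$\Pr\Big[\sum_xI_x\ge12Kb\Big]\le e^{-4Kb}.$$

Put $v$ into $V_0$ if this event occurs for some $j\le b\log n$, or if $\tau_v>b\log n$. The probability of this is at most $b\log n\cdot e^{-4Kb}+n^{-\Omega(1)}=o(1/\log n)$. By Markov's inequality, a.s.\ $|V_0|\le\mu$.

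Let $U$ be as in the statement. Consider an edge $uv$ of Breaker inside $U$, his $x$-th at $v$ and his $y$-th at $u$. All pushes on $u$ and $v$ so far were low, so $x<\tau_v$ and $y<\tau_u$. Direct the edge towards $v$ if $\tau_v-x\le\tau_u-y$, breaking ties arbitrarily. In that case $y+\tau_v-x-1<\tau_u$, so $I_x=1$ for the vertex $v$ and $j=\tau_v$. Since $v\notin V_0$, every in-degree is less than $12Kb$.
\end{proof}

\subsection{The load}

\begin{proof}[Proof of Lemma~\ref{load} for large bias]
Let $\Psi^*=\Psi+\sum_vz(v)$. A low push leaves $\Psi$ unchanged and produces a ticket with probability $1/b$. Any other push raises $\Psi$ by at most $1/b$ and produces no ticket. By (\ref{mart}), applied to the number of tickets, a.s.\ any $t$ consecutive turns of Breaker raise $\Psi^*$ by at most $2t+2n^{2/3}$ in total.

Maker never raises $\Psi^*$, and he lowers it by at least $2$ in every round that is not idle. Initially $\Psi^*\le8KY_{-J}\le8K\mu$. So it suffices to show that $\Psi^*\le400K^2\mu$ at Maker's turn in every idle round.

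At such a turn all debts are at most $1$. Hence every young vertex has $T(v)\le2c(v)+1<2K$. If it also has $d_B(v)-d(v)\ge J$, then its virtual height is at least $J'$. By Lemma~\ref{virtual} there are at most $\mu$ such young vertices, and they include all young vertices of height at least $J$.

An old vertex of height at least $J$ has $d_B(v)\ge d(v)+J+R$. So either $d(v)\le-J$ or $d_B(v)\ge R$. There are at most $\mu+4Kbn/R\le(1+40K)\mu$ such vertices. Each vertex contributes at most $8K$ to the load, so
$$\Psi\le8K(2+40K)\mu .$$

The total debt is $|Q|$. Remove from $Q$ the vertices of $V_0$ and those with $d_B(v)-d(v)\ge J$. This removes at most $2\mu$ vertices; call the remaining set $U$. It spans at most $12Kb|U|$ edges of Breaker, by Lemma~\ref{thin}. It spans at most $K|U|/2$ edges of Maker, since its vertices are young. It spans at most $b|U|/2$ free edges, since no pair move is available.

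Thus $U$ spans at most $13Kb|U|$ edges of $G$. By (G2), $|U|\le\max\{\mu,\,52Kb/p\}\le53K\mu$. Altogether
$$\Psi^*\le\big(8K(2+40K)+55K\big)\mu\le400K^2\mu.\qedhere$$
\end{proof}

\section{Open questions}\label{s:open}

\paragraph{The constant term.}
Theorem~\ref{main} leaves a window of bounded width in $np/b$.

\begin{problem}
For fixed $b\ge2$ and a spanning game $\cF$, is there a constant $a(\cF,b)$ such that the winner changes at $np=b\log n-\frac b2\log\log n+a(\cF,b)+o(1)$?
\end{problem}

\paragraph{Hitting times.}
Our proof shows that isolating a vertex is as easy for Breaker as spoiling a spanning structure, up to this window. A stronger statement may hold.

\begin{problem}
Fix $b\ge2$. In the random graph process, does Maker a.s.\ win the $(1:b)$ connectivity game at the first moment when he can avoid having an isolated vertex? Does he win the Hamilton cycle game as soon as he can reach minimum degree $2$?
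\end{problem}

\end{document}
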